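\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,xcolor,tikz}
\usepackage[margin=0.95in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ba}{\mathbf a}
\newcommand{\bn}{\mathbf n}
\newcommand{\bP}{\mathbf P}
\newcommand{\Ins}{\mathsf{Ins}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\title{Honeycombs and Tori from Tropical Toggling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
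Toggling independent sets of a path or a cycle is the height-one integer case of a piecewise-linear dynamical system. We solve this system for every path and cycle, every order of the toggles, and every real starting point. Each orbit is encoded by a \emph{honeycomb}, which can be dismantled by alternating two operations. This partitions the state polytope into torsors for explicit compact abelian groups, on which toggling acts by an explicit translation. We obtain the lengths and numbers of orbits on integer points at every height, and we find that piecewise-linear rowmotion on zigzag and crown posets is quasi-periodic. On a path with $n\ge4$ vertices, the longest orbit at height $m$ has length of order $m^{\lfloor n/2\rfloor-2}$. The reflection homomesy of Joseph and Roby and the odd period theorem of Defant, Joseph, Macauley, and McDonough both extend to almost every point of the polytope.
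\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A motivating example}\label{subsec:example}

Fix a path or a cycle with $n$ vertices, and a number $m\ge0$ called the \dfn{height}. A \dfn{state} assigns a real number $x_i\ge0$ to each vertex, so that adjacent values have sum at most $m$. The \dfn{toggle} $\tau_i$ makes the replacement
\[
x_i\longmapsto m-x_i-\max_{j\text{ adjacent to }i}x_j,
\]
and a \dfn{Coxeter element} $\tau$ applies every toggle once, in some order. The integer states of height $1$ are the independent sets, on which $\tau_i$ adds or removes vertex $i$ when possible.

Consider the path with six vertices, toggled from left to right. At height $1$, the $21$ integer states form orbits of lengths $3$, $7$, and $11$. At height $2$, the $157$ integer states form orbits of lengths
\[
3,\ 3,\ 7,\ 7,\ 11,\ 11,\ 11,\ 11,\ 21,\ 33,\ 39.
\]
The lengths $21$ and $33$ suggest two motions of height $1$ running side by side. The orbit of length $39$, shown in Figure~\ref{fig:39}, has no such explanation. It will be our running example.

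\begin{figure}[ht]
\small
\begin{tabular}{ccccccc}
010000&102020&100002&111100&000111&201001&010201\\
100010&111102&000100&201020&010002&102000&100202\\
110000&011111&100001&111110&000011&202001&000201\\
200010&020102&001000&201111&010001&102010&100102\\
111000&001111&200001&020201&000010&202011&000101\\
201010&010102&101000&110202
\end{tabular}
\caption{An orbit of length $39$ at height $2$, to be read row by row.}\label{fig:39}
\end{figure}

When an orbit is drawn in the plane in suitable coordinates, the plane breaks into convex polygons, each carrying a pattern of period $3$. These polygons form a honeycomb. If some polygon is too wide, then an infinite strip can be cut out. If none is, then a multiple of a regular hexagonal honeycomb can be subtracted. Both operations produce orbits again. They terminate, and their record consists of conserved quantities together with phases that advance at constant speeds.

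Our main results are Theorems~\ref{thm:classification}, \ref{thm:torsor}, and~\ref{thm:count}. They list all possible values of the conserved quantities, identify each level set as a torsor for a compact abelian group, compute the group element by which $\tau$ acts, and count the integer points. There is no genericity assumption. The length of every orbit comes from a short linear recursion, which produces the factor $13$ above in Example~\ref{ex:39}.

After some background in Section~\ref{subsec:why}, we turn orbits into honeycombs in Section~\ref{sec:honeycombs}. Section~\ref{sec:classification} introduces the two operations and classifies the orbits, and Section~\ref{sec:torsors} constructs the torsors. Section~\ref{sec:applications} determines the growth of the longest orbit on a path (Theorem~\ref{thm:growth}) and lifts two theorems about sum vectors to almost every real state (Theorem~\ref{thm:sum}). Section~\ref{sec:conclusion} lists some questions.

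\subsection{Why toggle at greater heights?}\label{subsec:why}

Joseph and Roby \cite{JR} determined the orbits on independent sets of a path. They proved Propp's conjecture that vertices $i$ and $n+1-i$ occur equally often in every orbit. Defant, Joseph, Macauley, and McDonough \cite{DJMM} treated the cycle with $\tau=\tau_n\circ\cdots\circ\tau_1$. They found a torsor structure on the $1$s of each orbit, classified orbits by two cyclic words called the slither and co-slither, and proved that the vector of column sums has odd period. They asked which other actions carry torsors.

The toggles above belong to the piecewise-linear theory initiated by Einstein and Propp \cite{EP}. On paths and even cycles, they are Joseph's toggles on the chain polytopes of zigzag and crown posets \cite{Jo}. One Coxeter element is then conjugate, by Stanley's transfer map \cite{St}, to piecewise-linear rowmotion, and the integer states correspond to $P$-partitions of height $m$. Much of the work on this level concerns maps of finite order. Zigzags are known to fall outside that setting birationally \cite{GR}. Joseph \cite{Jo} remarked that their piecewise-linear orbits are probably not always finite, and he showed by example that Propp's homomesy fails on the chain polytope. We will see that the torsors survive nonetheless, with tori in place of finite groups.

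Several ideas below have precedents in the study of integrable systems. At height $1$, toggling the even vertices and then the odd ones is the Floquet-PXP automaton \cite{IV,WKPG,EK}. Wilkinson, Klobas, Prosen, and Garrahan \cite{WKPG} described it by domain walls between three vacua, and our honeycombs extend that picture. Equation~\eqref{eq:scroll} is, after a reflection and a rescaling, the tropical form of the integrable equation $(u_{00}+u_{11})u_{10}u_{01}+1=0$ of Mikhailov and Xenitidis \cite{MX}, which is a degeneration of Adler's discrete Tzitzeica equation \cite{Ad}. Repeated deletion, with the places of deletion serving as angle variables, is modeled on the solution of the periodic box-ball system \cite{YYT,KTT}; see \cite{KuT} for higher rank. Honeycombs and their overlays are due to Knutson and Tao \cite{KT}. Our proofs do not depend on the results of these papers. We use standard facts about Legendre transforms \cite{Ro,RW} and compact abelian groups.

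\section{Dynamics on the plane}\label{sec:honeycombs}

\subsection{Scrolls}

Give each point $(\xi,\eta)\in\Z^2$ the \dfn{color} $\xi-\eta\bmod3$. The points of color $0$ are called \dfn{sites}, and the other points of $\Z^2$ are \dfn{non-sites}. The sites form the lattice $\Lambda=\Z e+\Z f$, where
\[
e=(2,-1),\qquad f=(-1,2),\qquad t=e+f=(1,1).
\]
A site has \dfn{column} $\col(\xi,\eta)=(\xi-\eta)/3$ and \dfn{class} $\xi\bmod3$. A \dfn{solution} of height $m$ is a function $X\colon\Lambda\to\R$ such that
\begin{equation}\label{eq:scroll}
X(v)+X(v+t)+\max\big(X(v+e),X(v+f)\big)=m\qquad\text{for all }v\in\Lambda.
\end{equation}
Borrowing a term from \cite{DJMM}, we call a nonnegative solution a \dfn{scroll}. It has \dfn{type} $(a,b)$ if it is invariant under translation by
\[
\pi(a,b)=ae-bf=(2a+b,\,-a-2b).
\]
Equation~\eqref{eq:scroll} is preserved by translations in $\Lambda$, by the \dfn{half-turn} $z\mapsto-z$, and by the \dfn{swap} $(\xi,\eta)\mapsto(\eta,\xi)$. Appeals to symmetry refer to the group that these generate.

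\begin{lemma}\label{lem:scroll}
Let $\tau$ be a Coxeter element of the $n$-cycle. Let $a\ge1$ be the number of $i\in\Z/n$ such that $\tau_i$ is applied before $\tau_{i+1}$, and let $b=n-a\ge1$. Then states correspond bijectively to scrolls of type $(a,b)$, and $\tau$ becomes $X\mapsto X(\cdot+t)$. The same holds for every Coxeter element of a path with $n\ge2$ vertices, using the swap-invariant scrolls of type $(n-1,n-1)$.
\end{lemma}

\begin{proof}
Put $v_0=0$. Let $v_{i+1}=v_i+e$ if $\tau_i$ precedes $\tau_{i+1}$, and let $v_{i+1}=v_i-f$ otherwise. Then $v_i$ lies in column $i$, and $v_{i+n}=v_i+\pi(a,b)$. Set $X(v_i+st)=(\tau^sx)_i$. When a vertex is toggled from $X(v)$ to $X(v+t)$, its neighbors hold $X(v+e)$ and $X(v+f)$, so \eqref{eq:scroll} is the toggle rule. Conversely, the values of a scroll at the $v_i$ form a state, by \eqref{eq:scroll} and nonnegativity. For a path, fill columns $0,\dots,n-1$ in this way and extend by reflecting in the two end columns.
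\end{proof}

\subsection{Honeycombs and fillings}

The vertical lines $\xi\in\Z$, horizontal lines $\eta\in\Z$, and \dfn{slanted} lines $\xi+\eta\in\Z$ cut the plane into triangles, whose sides we call \dfn{unit edges}. A \dfn{potential} is a convex function $\theta\colon\R^2\to\R$ that is affine on each triangle $T$. Write $\kappa^T=(k^T,l^T)$ for its gradient there. On crossing a vertical, horizontal, or slanted unit edge rightward or upward, the gradient increases by $\mu(1,0)$, $\mu(0,1)$, or $\mu(1,1)$, where $\mu\ge0$ is the \dfn{weight} of the edge. Consequently,
\begin{equation}\label{eq:monotone}
\begin{aligned}
&k\text{ is nondecreasing in every direction }(\xi,\eta)\text{ with }\xi\ge0,\ \xi+\eta\ge0,\\
&l\text{ is nondecreasing in every direction }(\xi,\eta)\text{ with }\eta\ge0,\ \xi+\eta\ge0.
\end{aligned}
\end{equation}
Nonnegative weights come from a potential exactly when these jumps cancel around each lattice point.

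The maximal domains of linearity of $\theta$ are the \dfn{faces} of a polyhedral complex, its \dfn{honeycomb}. The other cells are \dfn{walls} and \dfn{vertices}. The horizontal and vertical \dfn{spans} of a cell are the lengths of its projections to the two axes.

\begin{definition}
A honeycomb is \dfn{admissible} if
\begin{enumerate}
\item[(H1)] no site is a vertex;
\item[(H2)] every slanted unit edge joining two non-sites has weight $0$;
\item[(H3)] no face has horizontal or vertical span $1$.
\end{enumerate}
\end{definition}

By (H1) and (H2), every slanted wall joins $v+(-1,1)$ to $v+(1,-1)$ for some site $v$. Also, each square $Q_v=v+[0,1]^2$ with $v\in\Lambda$ lies in one face. Opposite unit edges at a site $v$ have equal weights. We denote the vertical, horizontal, and slanted weights there by $V(v)$, $H(v)$, and $A(v)$. The remaining weights are $V'(v)$, on the edge from $v+(1,-1)$ to $v+(1,0)$, and $H'(v)$, on the edge from $v+(-1,1)$ to $v+(0,1)$. See Figure~\ref{fig:local}. Cancellation at the non-sites says that
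\begin{equation}\label{eq:balance}
\begin{aligned}
V(v-f)&=A(v)+V'(v), & V(v+f)&=A(v)+V'(v-e),\\
H(v-e)&=A(v)+H'(v), & H(v+e)&=A(v)+H'(v-f).
\end{aligned}
\end{equation}
These four equations are images of one another under symmetry.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.15,font=\small]
\fill[gray!20] (0,0) rectangle (1,1);
\draw[gray!45] (-2,-2) grid (2,2);
\draw[thick] (-2,1)--(0,1) (-1,2)--(-1,0) (-1,1)--(1,-1) (1,-2)--(1,0) (0,-1)--(2,-1);
\foreach \x/\y in {0/0,1/1,-1/-1,2/-1,-2/1,-1/2,1/-2} \fill (\x,\y) circle (2pt);
\node[below left] at (0,0) {$v$};
\node[above right] at (1,1) {$v+t$};
\node[below left] at (-1,-1) {$v-t$};
\node[right] at (2,-1) {$v+e$};
\node[left] at (-2,1) {$v-e$};
\node[above] at (-1,2) {$v+f$};
\node[below] at (1,-2) {$v-f$};
\node at (.5,.5) {$Q_v$};
\node at (.7,-.3) {$T_v$};
\node[right] at (1,-.5) {$V'(v)$};
\node[above] at (-.5,1) {$H'(v)$};
\end{tikzpicture}
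\caption{The sites near $v$. The thick edges are those in \eqref{eq:balance}, and $T_v$ is the triangle with corners $v$, $v+(1,0)$, $v+(1,-1)$.}\label{fig:local}
\end{figure}

For $c\in\Z$, let $\psi_c\in\R^{\Z/3}$ have entries $\psi_c(c-1)=1$, $\psi_c(c)=0$, and $\psi_c(c+1)=-1$.

\begin{definition}
A \dfn{filling} of height $m$ of an admissible honeycomb assigns to each triangle $T$ a vector $y^T\in\R^{\Z/3}$ with sum $m$, so that $y^T-k^T\psi_\xi-l^T\psi_\eta$ is the same for the six triangles around each non-site $(\xi,\eta)$.
\end{definition}

This prescribes the jump of $y$ across every unit edge. The two prescriptions for an edge joining non-sites agree, using (H2) in the slanted case. The jumps cancel around a non-site by construction, and around a site in opposite pairs. So fillings exist, and they are unique up to adding a constant vector with sum $0$. The entry $y^T(c)$ does not change around a site $v$ of class $c$, and we call its value $X(v)$.

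\begin{theorem}\label{thm:honeycomb}
This rule is a bijection from filled admissible weighted honeycombs to solutions. Moreover, $X\ge0$ if and only if $y^T\ge0$ for all $T$. With $[u]_+=\max(u,0)$, we have
\begin{equation}\label{eq:weights}
V(v)=[X(v-e)+X(v)+X(v+e)-m]_+,
\end{equation}
and the same formula gives $H(v)$ and $A(v)$ when $e$ is replaced by $f$ and by $t$.
\end{theorem}

\begin{proof}
The \dfn{slack} $\sigma(z)$ of a non-site $z$ is $m$ minus the sum of $X$ over the three sites joined to $z$ by unit edges. Equation~\eqref{eq:scroll} is equivalent to
\begin{equation}\label{eq:minslack}
\min\big(\sigma(v+(1,0)),\,\sigma(v+(0,1))\big)=0.
\end{equation}
For a site $v$ of class $c$, write $\sigma_1,\sigma_2,\sigma_3$ for the slacks at $v+(1,0)$, $v+(1,-1)$, and $v+(-1,1)$.

\emph{A filled honeycomb gives a solution.} Crossing the top edge and the right edge of $T_v$ shows that
\begin{equation}\label{eq:yT}
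y^{T_v}(c)=X(v),\qquad y^{T_v}(c+1)=X(v+t)+H(v),\qquad y^{T_v}(c-1)=X(v+e)+V'(v).
\end{equation}
Adding these, and applying the half-turn that exchanges $v$ and $v+e$, we get
\begin{equation}\label{eq:slacks}
\sigma_1=H(v)+V'(v),\qquad \sigma_2=H(v+e)+V'(v).
\end{equation}
Thus slacks are nonnegative, and they vanish away from the walls. Let $F$ be the face containing $Q_v$. If $v+(1,0)$ is on a wall, then it is on the right side or the bottom side of $F$. If $v+(0,1)$ is on a wall, then it is on the left side or the top side. Two of the four combinations give $F$ a span of $1$, and the other two make $v$ or $v+t$ a vertex. So these two points are not both on walls, which proves \eqref{eq:minslack}.

On $Q_v$, the entries of $y$ are now $X(v)$, $X(v+t)$, and $\max(X(v+e),X(v+f))$. Up to symmetry, every triangle is some $T_v$ or lies in some $Q_v$. Together with \eqref{eq:yT}, this proves the claim about nonnegativity.

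\emph{The rule is injective.} Suppose that $H(v)$ and $H(v+e)$ are both positive. Then $A(v)=0$ by (H1), so $H'(v-f)>0$ by \eqref{eq:balance}. This puts both $v-(1,0)$ and $v-(0,1)$ on walls, which we have just excluded for the square $Q_{v-t}$. Hence \eqref{eq:slacks} gives $V'(v)=\min(\sigma_1,\sigma_2)$ and $H(v)=[\sigma_1-\sigma_2]_+$. By symmetry and \eqref{eq:balance}, $X$ determines all the weights. It also determines the constant in the filling.

\emph{The rule is surjective.} Given a solution $X$, define $V,H,A$ by \eqref{eq:weights}. Give each unit edge joining two non-sites the smaller of their slacks. Then (H2) is \eqref{eq:minslack}. Since $\sigma_2\ge0$, equation \eqref{eq:scroll} at $v-t$ gives the first equality in
\begin{equation}\label{eq:V}
V(v)=[X(v+e)-X(v-t)]_+=[X(v-e)-X(v+t)]_+,
\end{equation}
and symmetry gives the second. Put $p=X(v-t)-X(v+e)$ and $q=X(v+f)-X(v+e)$. From \eqref{eq:V} and \eqref{eq:scroll},
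\[
V(v)=[-p]_+,\quad V(v-f)=[p]_+,\quad A(v)=[p-[q]_+]_+,\quad [q]_+=\sigma_1,\quad p=\min(\sigma_2,q+\sigma_3).
\]
Therefore
\[
V(v-f)-A(v)=\min([p]_+,[q]_+)=\min(\sigma_1,\sigma_2)=V'(v).
\]
By symmetry, all of \eqref{eq:balance} holds, so the weights come from a potential. The swapped form of \eqref{eq:V} says that $H(v)=[\sigma_1-\sigma_2]_+$. Hence \eqref{eq:slacks} and its symmetric images hold too.

The formulas above show that $V(v)V(v-f)=0$ and $V(v)A(v)=0$, and symmetrically $H(v)A(v)=0$. Also $V(v)H(v)=0$, since the two bracketed quantities from \eqref{eq:weights} add up to $-\sigma_2-\sigma_3$. This proves (H1).

A face of horizontal span $1$ has no slanted side, so it contains a unit square with both vertical sides in walls. Up to a half-turn, the lower left or the upper left corner of this square is a site $v$. In the first case, $V(v)$ and $V(v+t)$ are positive, and so are both slacks in \eqref{eq:minslack}. In the second case, $V(v)>0$ and $V(v-f)\ge V'(v)>0$. Neither is possible, so (H3) holds.

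Finally, any filling of height $m$ gives a solution $X'$ with the same slacks as $X$, by \eqref{eq:slacks}. Thus $X-X'$ sums to zero over the three sites around each non-site. It therefore depends only on the class, and it can be absorbed into the filling.
\end{proof}

\subsection{Waves and flux}

A scroll is a \dfn{wave} if it has no horizontal walls or no vertical walls. In the first case, \eqref{eq:balance} shows that the walls are entire vertical lines, so $X(\xi,\eta)=g(\xi)$. Conversely, a sequence $g\ge0$ defines a wave exactly when the numbers
\[
\mu_c=m-g(c-1)-g(c)-g(c+1)
\]
satisfy $\min(\mu_c,\mu_{c+1})=0$ for all $c$. The line $\xi=c$ then has weight $\mu_c$. Such a wave has type $(a,b)$ when $g$ has period $2a+b$, and toggling simply shifts $g$. The second case is symmetric. So the orbits of waves are completely understood.

The weights determine the gradient $\kappa$ up to a constant. A scroll with a choice of this constant is \dfn{marked}. For $z\in\Lambda$ and $\kappa\in\R^2$, let $T_{z,\kappa}$ translate a marked scroll by $z$ and add $\kappa$ to its gradient. If $X$ has type $(a,b)$, then $T_{\pi(a,b),(K,-L)}X=X$ for a unique pair $(K,L)$, which we call the \dfn{flux}. A scroll is \dfn{full} if the Legendre transform
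\[
h(\kappa)=\sup_{z\in\R^2}\big(\langle\kappa,z\rangle-\theta(z)\big)
\]
is finite everywhere. Walking down, right, and down from $Q_v$ in Figure~\ref{fig:local} gives the useful identity
\begin{equation}\label{eq:step}
k^{Q_{v-f}}=k^{Q_v}+V'(v).
\end{equation}

\begin{lemma}\label{lem:flux}
Let $X$ be a scroll of type $(a,b)\in\Z^2$ with flux $(K,L)$.
\begin{enumerate}
\item[(a)] If $K,L>0$, then $X$ is full, and $2a+b$ and $a+2b$ are positive.
\item[(b)] If $a>0$, $2a+b>0$, and $X$ has a vertical wall, then $K>0$. The symmetric statement holds for $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both $k$ and $l$ are unbounded above and below. By \eqref{eq:monotone}, both tend to $\pm\infty$ in the direction $\pm t$. The set of gradients is also invariant under translation by $(K,-L)$. Its convex hull is therefore the plane, so $h$ is finite. Write $\pi(a,b)=(\xi,\eta)$. If $\xi+\eta\ge0$, then $L>0$ forces $\eta<0$ by \eqref{eq:monotone}. If $\xi+\eta\le0$, then $K>0$ forces $\xi>0$. In both cases, $\xi>0>\eta$.

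(b) If $b\le0$, apply \eqref{eq:monotone} along a segment with displacement $\pi(a,b)$ that crosses a vertical wall. If $b>0$, use \eqref{eq:balance} to find $v$ with $V(v+t)>0$. Travel from $Q_v$ by $a$ steps $e$ and then $b$ steps $-f$. No step decreases $k$, by \eqref{eq:monotone} and \eqref{eq:step}, and the first step increases it.
\end{proof}

\section{Combinatorial classification of the dynamics}\label{sec:classification}

\subsection{Inserting and removing strips}

Each integer $u\ge0$ can be written uniquely as $3s(u)+\varepsilon$ with $\varepsilon\in\{0,2,4\}$. Note that $s(u)\ge0$ except that $s(1)=-1$, and that $s(u+2)=s(u)$ unless $u\equiv1\pmod3$.

A cell is cut out by bounds on $\xi$, $\eta$, and $\xi+\eta$. So if it is bounded, the upper left and lower right corners of its bounding box are among its vertices. Its \dfn{top} and \dfn{bottom} are its sets of highest and lowest points.

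\begin{lemma}[Span lemma]\label{lem:span}
Assume \textup{(H1)} and \textup{(H2)}. The horizontal spans of a bounded cell, of its top, and of its bottom have the same value of $s$.
\end{lemma}

\begin{proof}
Let the top have length $u$. The cell has span $u$ unless a slanted wall of the cell descends from the right end of the top, in which case it has span $u+2$. That right end then has color $1$. The left end is a vertex of color $1-u$, so $u\not\equiv1\pmod3$ by (H1). The bottom is symmetric.
\end{proof}

Strips are easiest to manipulate after a Legendre transform. Below, piecewise-affine functions have locally finitely many pieces, and $h$ is taken up to an additive constant. Its maximal domains of linearity are \dfn{tiles}.

\begin{lemma}\label{lem:dual}
Full marked scrolls correspond bijectively to pairs $(h,y)$, where $h\colon\R^2\to\R$ is convex and piecewise affine, $y\colon\R^2\to\R_{\ge0}^{\Z/3}$ is continuous, and the following hold.
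\begin{enumerate}
\item[(D1)] On each tile, $\nabla h$ is a non-site $(\xi,\eta)$, and $y(k,l)-k\psi_\xi-l\psi_\eta$ is constant.
\item[(D2)] The gradients on two tiles sharing an edge either differ horizontally or vertically by at least $2$, or are $v+(-1,1)$ and $v+(1,-1)$ for a site $v$.
\end{enumerate}
The filling is $y^T=y(\kappa^T)$.
\end{lemma}

\begin{proof}
Legendre duality matches tiles with vertices, edges of tiles with walls, and corners of tiles with faces. When $h$ is finite, all cells are bounded. By the span lemma, (H3) then says that no horizontal or vertical wall has length $1$. So admissibility amounts to the stated conditions on $\nabla h$. A filling extends affinely over each tile to give $y$, and conversely $y$ restricts to a filling.

It remains to check that the Legendre transform of such an $h$ is finite. The entries of $y$ have constant sum, so $y$ is bounded. Since $\psi_\xi$ and $\psi_\eta$ are independent at a non-site, (D1) shows that the tiles are bounded. A generic ray in any given direction thus crosses infinitely many edges. At each crossing, the slope of $h$ increases by at least a positive constant depending only on the direction. Hence $h$ grows superlinearly in every direction, and its transform is finite \cite[Corollary 13.3.1]{Ro}.
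\end{proof}

Let $N=(N_1,N_2)$ be a pair of nondecreasing right-continuous functions $\R\to\Z$. \dfn{Strip insertion} is the operation $\Ins_N$ on full marked scrolls that keeps $y$ and replaces $h$ by
\[
h(k,l)+3\int_0^kN_1+3\int_0^lN_2.
\]
It does not change $\nabla h$ modulo $3$, so it preserves (D1) and (D2). It preserves the height, and it is injective. Geometrically, each unit jump of $N_1$ or $N_2$ cuts the honeycomb along an infinite path and opens a gap of width $3$. Directly from the definition,
\begin{equation}\label{eq:equivariance1}
\Ins_{N(\cdot-\kappa)+\nu}\circ T_{z,\kappa}=T_{z+3\nu,\kappa}\circ\Ins_N\qquad(z\in\Lambda,\ \kappa\in\R^2,\ \nu\in\Z^2),
\end{equation}
where $N$ is shifted coordinatewise. Call a scroll \dfn{tight} if both spans of every face lie in $\{2,4\}$.

\begin{proposition}\label{prop:strips}
Every full marked scroll equals $\Ins_N(Y)$ for a full tight marked scroll $Y$, and $N$ is unique up to adding a constant in $\Z^2$.
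\end{proposition}

\begin{proof}
The jump of $\partial h/\partial k$ at $(k,l)$ is the horizontal span of the cell $\partial h(k,l)$. Increasing or decreasing $l$ slightly replaces this cell by its top or its bottom. By the span lemma, the value of $s$ on the jump is locally constant in $l$, so it is a function $s_1(k)\ge0$. Its support is discrete because the tiling is locally finite. Define $s_2(l)$ similarly.

Tightness means that $s_1=s_2=0$, and $\Ins_N$ adds the jumps of $N_i$ to $s_i$. So $N_i$ must have jumps $s_i$. For this choice, subtracting the integrals from $h$ leaves horizontal and vertical jumps in $\{0,2,4\}$. The result is convex and satisfies (D1) and (D2) with the same $y$.
\end{proof}

\subsection{Adding and subtracting hexagons}

A scroll is \dfn{even} if its walls lie on lines where $\xi$, $\eta$, or $\xi+\eta$ is an even constant. Its vertices then lie in $2\Z^2$. In a tight scroll, all walls have even spans, so all vertices are congruent modulo $2$. By \eqref{eq:equivariance1}, the constant in Proposition~\ref{prop:strips} can therefore be chosen to make $Y$ even.

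Let $R$ be the indicator function of $2\Lambda$, which is an even scroll of height $1$. Its faces are the hexagons with vertices $v\pm(2,0)$, $v\pm(0,2)$, $v\pm(2,-2)$ for $v\in2\Lambda$, and its walls have weight $1$. Mark it so that the gradient on the hexagon centered at $v$ is $\frac12C^{-1}v$, where
\[
C=\begin{pmatrix}2&-1\\-1&2\end{pmatrix}.
\]

\begin{lemma}\label{lem:hexagons}
Let $X$ be an even scroll.
\begin{enumerate}
\item[(a)] For $\lambda>0$, the function $X+\lambda R$ is an even tight scroll. Its potential is obtained by adding $\lambda$ times that of $R$.
\item[(b)] The scroll $X$ is tight if and only if $A(v+t)>0$ for all $v\in2\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Add the potentials and the fillings. Condition (H2) is clear, and (H3) follows from evenness. The only sites that could become vertices lie in $2\Lambda$, and these are interior to faces of $R$, so (H1) holds. Each new face lies in a hexagon, so the sum is tight.

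(b) By \eqref{eq:balance}, both $V(v+e)$ and $H(v+f)$ are at least $A(v+t)$. If these are always positive, then every wall of $R$ is present, and $X$ is tight. Conversely, suppose that $X$ is tight and, after a translation, that $A(t)=0$. Then $[0,2]^2$ lies in a face, and neither $0$ nor $2t$ is a vertex of that face. Its bounding box must be $[-2,2]\times[0,4]$ or $[0,4]\times[-2,2]$. This makes the site $2f$ or $2e$ a vertex, contrary to (H1).
\end{proof}

For even marked scrolls and $z\in2\Lambda$, we have
\begin{equation}\label{eq:equivariance2}
(T_{z,\kappa}X)+\lambda R=T_{z,\,\kappa+\frac12\lambda C^{-1}z}(X+\lambda R).
\end{equation}

\begin{proposition}\label{prop:hexagons}
Let $Y$ be an even tight scroll having a period $\pi$ with flux $K,L>0$. Then $\pi\in2\Lambda$, and there is a unique $\lambda>0$ such that $Y-\lambda R$ is an even scroll that is not tight.
\end{proposition}

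\begin{proof}
Translation by $\pi$ preserves the vertices, so $\pi\in2\Lambda$. Put $\alpha(v)=A(v+t)$ for $v\in2\Lambda$. By Lemma~\ref{lem:hexagons}, the only candidate for $\lambda$ is the minimum of $\alpha$. We first show that this minimum is attained.

For $v\in2\Lambda$, evenness and \eqref{eq:balance} give $V'(v+f)=V(v)$ and $V'(v+2f)=0$, and then
\[
\alpha(v+2f)\le V(v+t+f)=\alpha(v)+V(v).
\]
If $V(v)=0$, the step from $v$ to $v+2f$ therefore does not increase $\alpha$. It also fixes $k^{Q_v}$, by \eqref{eq:step}, and it does not decrease $l^{Q_v}$, by \eqref{eq:monotone}. If $V(v)>0$, then $H(v)=0$, and the step to $v+2e$ has the symmetric properties.

Since $Y$ is full, a bounded set of gradients occurs only in a bounded region. Iterating these steps thus gives a walk from any $v$ along which $\alpha$ does not increase and $\rho(v)=Lk^{Q_v}+Kl^{Q_v}$ tends to $+\infty$. By the half-turn, there is another along which $\alpha$ does not increase and $\rho$ tends to $-\infty$. The increments of $\rho$ are uniformly bounded, because all weights are at most $m$. So one of the walks meets the set where $|\rho|$ is at most a fixed constant. This set is finite modulo $\pi$. Hence $\alpha$ attains a minimum $\lambda>0$.

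As in the proof of Lemma~\ref{lem:hexagons}(b), each wall of $R$ has weight at least $\lambda$ in $Y$. Subtracting potentials and fillings gives an admissible even honeycomb, so $Y-\lambda R$ is a solution. It is nonnegative because $\lambda\le A(v+t)\le Y(v)$, by \eqref{eq:weights} and \eqref{eq:scroll}. It is not tight, by Lemma~\ref{lem:hexagons}(b).
\end{proof}

\subsection{Characterizing scrolls}

A \dfn{necklace} of length $P$ is a finite multiset of points on the circle $\R/P\Z$, taken up to rotation.

\begin{definition}\label{def:signature}
A \dfn{signature} of height $m$, type $\ba_0=(a,b)$, and \dfn{depth} $r\ge1$ consists of the following.
\begin{enumerate}
\item Real numbers $\lambda_1,\dots,\lambda_r>0$.
\item Vectors $\bn_j=(n_{j1},n_{j2})\in\Z_{\ge0}^2$ for $0\le j<r$, nonzero for $j\ge1$, such that each vector $\ba_{j+1}=\ba_j-C\bn_j$ lies in $2\Z^2$.
\item An even wave $w$ of height $m-\sum\lambda_j$ and type $\ba_r$, taken up to translation by $2\Lambda$. With $\bP_r$ denoting its flux, we require that
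\[
\bP_j=(P_{j1},P_{j2})=\bP_{j+1}+\tfrac12\lambda_{j+1}\ba_{j+1}
\]
have positive coordinates for all $j<r$.
\item For $j<r$ and $i\in\{1,2\}$, a necklace of length $P_{ji}$ with $n_{ji}$ points. For $j\ge1$, all multiplicities must be even.
\end{enumerate}
\end{definition}

Given a signature, choose a marked representative $w$. Position each necklace on its circle, and lift it to a periodic multiset in $\R$. Choose a function $N_{ji}\colon\R\to\Z$ with these jumps, taking even values when $j\ge1$. These choices define a \dfn{tower}
\begin{equation}\label{eq:tower}
X_r=w,\qquad X_j=\Ins_{N_j}(X_{j+1}+\lambda_{j+1}R)\quad(0\le j<r).
\end{equation}

\begin{lemma}\label{lem:tower}
Every tower is well defined, and $X_j$ has type $\ba_j$ and flux $\bP_j$. Two towers satisfy $X_0'=T_{z_0,\kappa_0}X_0$ if and only if they have the same depth, the same $\lambda_j$, and there are $z_1,\dots,z_r\in2\Lambda$, $\kappa_1,\dots,\kappa_r\in\R^2$, and $\nu_0,\dots,\nu_{r-1}\in\Z^2$ with
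\begin{gather}
z_j=z_{j+1}+3\nu_j,\qquad \kappa_j=\kappa_{j+1}+\tfrac12\lambda_{j+1}C^{-1}z_{j+1},\label{eq:recursion}\\
N_j'=N_j(\cdot-\kappa_j)+\nu_j,\qquad w'=T_{z_r,\kappa_r}w.\label{eq:gauge}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that $X_{j+1}$ is even, with the stated type and flux. By \eqref{eq:equivariance2}, the tight scroll $X_{j+1}+\lambda_{j+1}R$ has type $\ba_{j+1}$ and flux $\bP_j$, so it is full. By \eqref{eq:equivariance1}, $X_j$ has flux $\bP_j$ for the period
\[
\pi(\ba_{j+1})+3(n_{j1},-n_{j2})=\pi(\ba_j).
\]
For $j\ge1$, it is even because $N_j$ is even, and it is not tight because $\bn_j\ne0$. The wave $X_r$ is not tight either.

Conditions \eqref{eq:recursion} and \eqref{eq:gauge} give $X_j'=T_{z_j,\kappa_j}X_j$ by downward induction, using \eqref{eq:equivariance1} and \eqref{eq:equivariance2}. Conversely, suppose that $X_j'=T_{z_j,\kappa_j}X_j$. If these are waves, both towers end here. Otherwise, Proposition~\ref{prop:strips} gives $\nu_j$ as in \eqref{eq:gauge}. The two tight scrolls then differ by $T_{z_{j+1},\kappa_j}$, where $z_{j+1}=z_j-3\nu_j$. Both are even, so $z_{j+1}\in2\Lambda$. Proposition~\ref{prop:hexagons} and \eqref{eq:equivariance2} now give $\lambda'_{j+1}=\lambda_{j+1}$ and $X'_{j+1}=T_{z_{j+1},\kappa_{j+1}}X_{j+1}$.
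\end{proof}

\begin{theorem}\label{thm:classification}
Let $a,b\ge1$. Every scroll of type $(a,b)$ that is not a wave is the scroll $X_0$ of a tower. Its signature is unique and invariant under translation, and every signature occurs.
\end{theorem}

\begin{proof}
Only the existence of a tower remains to be proved. The given scroll $X_0$ has positive flux by Lemma~\ref{lem:flux}(b). Suppose that we have reached $X_j$, of type $\ba_j$ and positive flux $\bP_j$. Write $X_j=\Ins_{N_j}(Y)$ with $Y$ even and tight. The jumps of $N_{ji}$ have period $P_{ji}$, so they define a necklace, with $n_{ji}$ points. If $j\ge1$, then $X_j$ is even and not tight, so $N_j$ takes even values and $\bn_j\ne0$.

By \eqref{eq:equivariance1} and the injectivity of $\Ins_{N_j}$, the scroll $Y$ has type $\ba_{j+1}=\ba_j-C\bn_j$ and flux $\bP_j$. Proposition~\ref{prop:hexagons} shows that $\ba_{j+1}\in2\Z^2$ and produces $X_{j+1}=Y-\lambda_{j+1}R$. If this is a wave, we stop. Otherwise, its flux $\bP_j-\frac12\lambda_{j+1}\ba_{j+1}$ is again positive. This is clear in a coordinate where $\ba_{j+1}$ is nonpositive. In a coordinate where $\ba_{j+1}$ is positive, it follows from Lemma~\ref{lem:flux}(b), whose remaining inequality comes from Lemma~\ref{lem:flux}(a) for $Y$.

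The coordinate sum of $\ba_j$ stays positive by Lemma~\ref{lem:flux}(a), and it drops by $n_{j1}+n_{j2}$ at each step. So the process stops.
\end{proof}

\begin{remark}
For integer states of height $1$, we must have $r=1$, $\lambda_1=1$, and $w=0$ (see Lemma~\ref{lem:subgroup}). In type $(n-1,1)$, the two necklaces are the slither and co-slither of \cite{DJMM}. In the notation of that paper, $\bP_0=(\beta_E,\alpha_L)$ and $\bn_0=(\beta_D,\alpha_S)$. Our relation $\ba_0=2\bP_0+C\bn_0$ becomes its two equations $\beta_D=2(\alpha_S+\alpha_L)-1$ and $2\beta_E+3\alpha_S+4\alpha_L=n+1$.
\end{remark}

\section{Dynamics on compact groups}\label{sec:torsors}

\subsection{Torsors and frequencies}

Fix a signature, and call the set of scrolls having this signature its \dfn{level set}. For a nonempty necklace, let $d_{ji}$ be the number of rotations preserving it. Let $\Lambda_w$ be the lattice of periods of $w$ lying in $2\Lambda$.

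Let $E$ be the space of vectors $(\nu_0,\dots,\nu_{r-1},\zeta)\in(\R^2)^{r+1}$ in which $\nu_{ji}=0$ whenever $n_{ji}=0$. Let $E_\Z\subset E$ be the lattice defined by $\nu_{ji}\in(n_{ji}/d_{ji})\Z$ and $\zeta\in\Lambda_w$. Define
\[
\Sigma(\nu,\zeta)=\zeta+3\sum_j\nu_j,\qquad G=\Sigma^{-1}(\Lambda)/E_\Z.
\]
The \dfn{phase group} $G$ is a closed subgroup of the torus $E/E_\Z$. Its dimension is the number of nonempty necklaces.

Put $D_j=\diag(n_{j1}/P_{j1},\,n_{j2}/P_{j2})$. Writing $\ba_j=(a_j,b_j)$, put
\[
W=\diag\Big(\frac{P_{r1}}{2a_r+b_r},\,\frac{P_{r2}}{a_r+2b_r}\Big).
\]
The entries of $W$ are the mean weights of the vertical and horizontal lines in $w$. So for $\zeta\in2\Lambda$, we have $T_{\zeta,\kappa}w=w$ exactly when $\zeta\in\Lambda_w$ and $\kappa=W\zeta$. Given any $\zeta\in\R^2$, run the recursion \eqref{eq:recursion} downward with
\begin{equation}\label{eq:frequency}
z_r=\zeta,\qquad\kappa_r=W\zeta,\qquad\nu_j=D_j\kappa_j,
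\end{equation}
and define the $2\times2$ matrix $Z$ by $z_0=Z\zeta$.

\begin{lemma}\label{lem:Z}
Each map $\zeta\mapsto z_j$ has positive determinant, and $\kappa_j=S_jz_j$ for a symmetric positive semidefinite matrix $S_j$.
\end{lemma}

\begin{proof}
Start with $S_r=W$. Inductively, $S=S_{j+1}+\frac12\lambda_{j+1}C^{-1}$ is positive definite. We have $\kappa_j=Sz_{j+1}$ and $z_j=(S^{-1}+3D_j)\kappa_j$, so we may take $S_j=(S^{-1}+3D_j)^{-1}$.
\end{proof}

For $z\in\R^2$, the \dfn{frequency} $\omega(z)\in E$ is the vector $(\nu_0,\dots,\nu_{r-1},\zeta)$ obtained from $\zeta=Z^{-1}z$. The map $\omega$ is linear, and $\Sigma(\omega(z))=z$.

\begin{theorem}\label{thm:torsor}
Each level set is a torsor for a continuous action of its phase group. For $z\in\Lambda$, the element $\omega(z)$ acts by $X\mapsto X(\cdot+z)$. In particular, toggling is translation by $\omega(t)$.
\end{theorem}

\begin{proof}
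Fix one tower. For $\phi=(\phi_0,\dots,\phi_{r-1})\in\R^{2r}$, let $X^\phi$ be the scroll obtained on replacing each $N_j$ by $N_j(\cdot-\phi_j)$. Consider the map
\begin{equation}\label{eq:param}
(z,\phi)\longmapsto X^\phi(\cdot+z)
\end{equation}
from $\Lambda\times\R^{2r}$ to the level set.

Any other tower with this signature has $N_j'=N_j(\cdot-\phi'_j)+\nu_j$ and $w'=T_{z_r,\kappa_r}w$, where $\nu_j$ is even for $j\ge1$ and $z_r\in2\Lambda$. Define the other $z_j$ and $\kappa_j$ by \eqref{eq:recursion}. By Lemma~\ref{lem:tower}, $X_0'$ is a translate of $X^\phi$ with $\phi_j=\phi_j'-\kappa_j$. So \eqref{eq:param} is onto.

To find its fibers, run \eqref{eq:recursion} with $z_r=\zeta$, $\kappa_r=W\zeta$, and $\nu_j=D_j\gamma_j$, where $\gamma\in\R^{2r}$ is arbitrary. Define
\[
\Phi(\gamma,\zeta)=(z_0,\delta),\qquad\delta_j=\kappa_j-\gamma_j.
\]
The map $(\gamma,\zeta)\mapsto(\delta,\zeta)$ is triangular, with diagonal entries $\pm1$. When $\delta=0$, we recover \eqref{eq:frequency}, so $z_0=Z\zeta$. Hence
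\begin{equation}\label{eq:det}
|\det\Phi|=\det Z>0.
\end{equation}
Let $\Gamma\subseteq\R^{2r}$ be defined by $\gamma_{ji}\in(P_{ji}/d_{ji})\Z$ for each nonempty necklace, with no condition for the empty ones. The equations $N_j(\cdot+\gamma_j)=N_j+\nu_j$ hold exactly when $\gamma\in\Gamma$ and $\nu_j=D_j\gamma_j$. In that case, $\nu_j$ is integral, and it is even for $j\ge1$. Lemma~\ref{lem:tower} now says that two pairs have the same image under \eqref{eq:param} if and only if their difference lies in $\Phi(\Gamma\times\Lambda_w)$.

The level set is thus a torsor for $(\Lambda\times\R^{2r})/\Phi(\Gamma\times\Lambda_w)$. Applying $\Phi^{-1}$ and then $\gamma_j\mapsto D_j\gamma_j$ identifies this group with $G$, and it sends $(z,0)$ to $\omega(z)$.

For continuity, it suffices to show that $\Ins_{N(\cdot-\phi)}(Y)$ is continuous in $\phi$ and the full marked scroll $Y$, for pointwise convergence of values and gradients. Among finite convex functions with finite transforms, the Legendre transform preserves pointwise convergence \cite[Theorems 7.17 and 11.34]{RW}. So the functions $h$ converge, and the new potentials do too. The gradients $\nabla h$ converge almost everywhere. By (D1), the functions $y$ are uniformly Lipschitz and their derivatives converge almost everywhere. They converge at $\kappa^{T_0}$ by \eqref{eq:yT}, so they converge locally uniformly. Hence the new fillings converge.
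\end{proof}

\begin{corollary}\label{cor:quasi}
For every Coxeter element of a path or cycle, each orbit closure is a finite union of tori, on which $\tau$ is conjugate to a group translation. The time average of every continuous statistic exists at every state, and it is constant on each orbit closure. The topological entropy of $\tau$ is zero.
\end{corollary}

\begin{proof}
Waves have finite orbits. Any other orbit closure is a torsor for the closed subgroup generated by $\omega(t)$, on which this translation is uniquely ergodic. Every ergodic measure is carried by one orbit closure, so it has entropy zero. The last claim follows from the variational principle.
\end{proof}

\subsection{Integer states}

\begin{lemma}\label{lem:subgroup}
Let $B$ be an additive subgroup of $\R$. In a tower, $X_0$ has all its values and gradient coordinates in $B$ if and only if the same holds for $w$, and all the $\lambda_j$ and all the jump points of the $N_{ji}$ lie in $B$.
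\end{lemma}

\begin{proof}
The height, the weights, and the filling of a scroll lie in the group generated by its values. In particular, so does the number $\lambda$ in Proposition~\ref{prop:hexagons}. Suppose that a full scroll has values and gradients in $B$. Then the corners of its tiles lie in $B^2$, and the edges lie on lines where $k$, $l$, or $k-l$ is a constant in $B$. Also, $y(B^2)\subseteq B^3$ by (D1). Two such lines in different directions meet in $B^2$. So the property is preserved by removing strips, which necessarily sit at points of $B$, and by inserting strips at points of $B$. Apply this along the tower in either direction.
\end{proof}

Call a signature \dfn{integral} if the $\lambda_j$, the values of $w$, and the distances between points of each necklace are integers. By the lemma, these are exactly the signatures of integer scrolls.

\begin{theorem}\label{thm:count}
The integer scrolls with a given integral signature form a torsor for a subgroup of $G$ of order
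\[
\det Z\cdot[\Lambda:\Lambda_w]\prod_{n_{ji}>0}\frac{P_{ji}}{d_{ji}}.
\]
All of their toggling orbits have the same length, namely the least integer $\ell>0$ with $\ell\,\omega(t)\in E_\Z$.
\end{theorem}

\begin{proof}
In the proof of Theorem~\ref{thm:torsor}, start from a tower with integer data. By Lemma~\ref{lem:subgroup}, the same argument shows that the integer scrolls are the image of $\Lambda\times\Z^{2r}$. On $\Gamma\times\Lambda_w$, every $\kappa_j$ is integral, so $\delta$ is integral exactly when $\gamma$ is. The kernel is therefore $\Phi((\Gamma\cap\Z^{2r})\times\Lambda_w)$, and \eqref{eq:det} gives its index. The last claim follows from Theorem~\ref{thm:torsor}.
\end{proof}

\begin{example}
Take the $4$-cycle with $\tau=\tau_4\circ\tau_3\circ\tau_2\circ\tau_1$ and $m=3$, so that $\ba_0=(3,1)$. Let $r=1$, $\lambda_1=1$, and $\bn_0=(1,1)$, and let $w$ be $1$ for even $\eta$ and $0$ for odd $\eta$. Then $\ba_1=(2,0)$, $\bP_0=(1,1)$, $W=\diag(0,\frac12)$, and $\Lambda_w=2\Lambda$. We find
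\[
Z=\begin{pmatrix}2&1/2\\1/2&7/2\end{pmatrix},\qquad\omega(t)=\Big(\big(\tfrac5{27},\tfrac7{27}\big),\big(\tfrac49,\tfrac29\big)\Big).
\]
So there are $27$ integer states with this signature, and they form one orbit. It is the orbit of $(1,1,1,0)$.
\end{example}

\subsection{Paths}

Call a signature \dfn{symmetric} if $w$ has no walls and, for each $j$, the two necklaces agree and
\[
\ba_j=(a_j,a_j),\qquad\bn_j=(n_j,n_j),\qquad\bP_j=(P_j,P_j).
\]
Thus $w$ depends only on the class, $a_{j+1}=a_j-n_j>0$, and $P_j=\frac12\sum_{i>j}\lambda_ia_i$. Put $p_w=2$ if $w$ is constant, and $p_w=6$ otherwise. Since $Ct=t$, the frequency recursion for multiples of $t$ is scalar:
\begin{equation}\label{eq:scalar}
z_r=\zeta,\quad\kappa_r=0,\quad\kappa_j=\kappa_{j+1}+\tfrac12\lambda_{j+1}z_{j+1},\quad\nu_j=\frac{n_j\kappa_j}{P_j},\quad z_j=z_{j+1}+3\nu_j.
\end{equation}

\begin{corollary}\label{cor:path}
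On a path, the waves have no walls, and their orbits have length $1$ or $3$. The signatures of the other states are exactly the symmetric ones with $a_0=n-1$. The states with a given signature form a torsor for the subgroup of $G$ represented by swap-invariant vectors.

Their orbit length is the value of $z_0$ in \eqref{eq:scalar} for the least positive $\zeta\in p_w\Z$ such that $\nu_j\in(n_j/d_j)\Z$ for each nonempty necklace. It is infinite if there is no such $\zeta$. For an integral signature, the number of integer states is $(z_0/\zeta)\,p_w\prod_{n_j>0}P_j/d_j$.
\end{corollary}

\begin{proof}
Mark a swap-invariant scroll so that $\kappa=0$ on $Q_0$. Then $s_1=s_2$, and we may take $N_1=N_2$ in Proposition~\ref{prop:strips}. The resulting tight scroll has its vertices in $2\Z^2$ or in $t+2\Z^2$, so it can be made even without losing the symmetry. As $R$ is swap-invariant, the whole tower is, and a swap-invariant wave has no walls. Conversely, symmetric choices give a swap-invariant tower. Since $\Phi$ is injective and commutes with the swap, the proofs of Theorems~\ref{thm:torsor} and~\ref{thm:count} apply with $z$ and all $\phi_j$ restricted to multiples of $t$.
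\end{proof}

\begin{example}\label{ex:39}
Return to $n=6$ and $m=2$. Take $(a_0,a_1,a_2)=(5,4,2)$, $\lambda_1=\lambda_2=1$, and $w=0$. Then $(n_0,n_1)=(1,2)$ and $(P_0,P_1)=(3,1)$. Starting from $\zeta=2$, we get
\[
\kappa_1=1,\quad\nu_1=2,\quad z_1=8,\quad\kappa_0=5,\quad\nu_0=\tfrac53,\quad z_0=13.
\]
We must triple $\zeta$ to make $\nu_0$ an integer, and this gives the orbit of length $39$. The following table accounts for all $157$ states.
\[
\begin{array}{c|cccccc}
(a_0,\dots,a_r)&\text{waves}&(5,2)&(5,2)&(5,4)&(5,4)&(5,4,2)\\
(\lambda_1,\dots,\lambda_r)&&(1)&(2)&(1)&(2)&(1,1)\\\hline
\text{states}&6&33&22+22&21&14&39\\
\text{orbit length}&3&33&11&21&7&39
\end{array}
\]
\end{example}

\section{Orbit lengths and sum vectors}\label{sec:applications}

\subsection{The longest orbit on a path}

For a symmetric signature, run \eqref{eq:scalar} from $\zeta=a_r$ and put $q_j=\kappa_j/P_j$, so that $\nu_j=n_jq_j$.

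\begin{lemma}\label{lem:q}
We have $q_{r-1}=1$. For $j\le r-2$, we have
\[
q_j=\frac{z_{j+1}}{a_{j+1}}-\frac{c_j}{P_j},
\]
where $z_{j+1}$ and $c_j$ are positive and are rational functions over $\Q$ of $\lambda_{j+2},\dots,\lambda_r$ alone.
\end{lemma}

\begin{proof}
We have $\kappa_j=\kappa_{j+1}+(P_j-P_{j+1})z_{j+1}/a_{j+1}$. This gives both formulas, with $c_j=P_{j+1}(z_{j+1}/a_{j+1}-q_{j+1})$. If $j\ge1$ and $0<q_j\le z_{j+1}/a_{j+1}$, then
\[
z_j\ge(a_{j+1}+3n_j)q_j>a_jq_j,
\]
so $c_{j-1}>0$. Positivity follows by downward induction.
\end{proof}

\begin{theorem}\label{thm:growth}
Fix $n\ge4$. For any Coxeter element of the $n$-vertex path, the longest orbit on integer states of height $m$ has length $\Theta(m^{\lfloor n/2\rfloor-2})$ as $m\to\infty$. In particular, piecewise-linear rowmotion on the $n$-element zigzag has infinite order for all $n\ge6$.
\end{theorem}

\begin{proof}
Put $d=\lfloor n/2\rfloor-2$ and $J=\{j\le r-2:n_j>0\}$. We have $n-1=a_r+\sum n_j$, where $a_r\ge2$ and $n_j\ge2$ for $j\ge1$. Hence $|J|\le d$.

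Let $\Pi_j$ be the product of the $P_i$ with $i\in J$ and $i\le j$. Run \eqref{eq:scalar} from $\zeta=3a_r\Pi_{r-1}\in6\Z$. Then $\nu_{r-1}=3n_{r-1}\Pi_{r-1}$. Downward induction shows that $z_{j+1}/2$ and $\kappa_j$ lie in $\Pi_j\Z$ and that $\nu_j\in n_j\Pi_{j-1}\Z$. So the orbit length is at most $z_0$. Lemma~\ref{lem:q} gives $z_j\le(1+3n_j/a_{j+1})z_{j+1}$, and each $P_j$ is at most $nm$. Thus $z_0=O(m^d)$.

For the lower bound, take $r=d+1$ and $a_j=2(r-j+1)$ for $j\ge1$. Then every $n_j$ is $1$ or $2$. Choose primes $P_{r-1},\dots,P_0$ in this order, with
\[
P_j\equiv1\pmod{r!},\qquad 2^{-j-1}m<P_j\le2^{-j}m.
\]
With $P_r=0$, the numbers $\lambda_{j+1}=(P_j-P_{j+1})/(r-j)$ are positive integers with sum at most $m$. So they belong to an integral signature of height $m$.

When we choose $P_j$ for $j\le r-2$, the nonzero rationals $c_j$ and $z_{j+1}/a_{j+1}$ are already fixed. Their numerators and denominators have size $m^{O(1)}$, so only $O(1)$ candidate primes divide any of them. The prime number theorem for progressions lets us avoid those primes when $m$ is large. Then $P_j$ divides the denominator of $q_j$. The value of $\zeta$ in Corollary~\ref{cor:path} is even and satisfies $n_jq_j\zeta/2\in\Z$, so it is a multiple of $P_0\cdots P_{r-2}$. The orbit length is at least $\zeta$, which is at least a constant times $m^d$.
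\end{proof}

For $n\le5$, the set $J$ is always empty. The choice $\zeta=3a_r$ then works for all real signatures, so $\tau$ has finite order.

\subsection{Sum vectors of generic states}

The \dfn{sum vector} of a state $x$ is
\[
\bar x=\lim_{\ell\to\infty}\frac1\ell\sum_{s=0}^{\ell-1}\tau^sx,
\]
which exists by Corollary~\ref{cor:quasi}. Its entries are the column averages of the scroll. Call a state of height $m>0$ \dfn{generic} if $x_1/m,\dots,x_n/m$ are algebraically independent over $\Q$. Almost every state is generic. Toggling commutes with scaling, so we may assume that $m,x_1,\dots,x_n$ are algebraically independent. After a swap, we may also assume that $w$ is a function $g(\xi)$.

\begin{lemma}\label{lem:generic}
Consider such a state that is not a wave. On a path, $\lambda_1,\dots,\lambda_r$ are algebraically independent. On a cycle, $\lambda_1,\dots,\lambda_r,P_{r1}$ are algebraically independent.
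\end{lemma}

\begin{proof}
Mark $w$ so that its gradient vanishes on $Q_0$. By Lemma~\ref{lem:subgroup}, $m$ and the $x_i$ lie in the group generated by the $\lambda_j$, the values of $w$, and one jump point for each distinct necklace point. We will exhibit at most $n+1$ generators, which must then be algebraically independent. At each level $j\ge1$, the multiplicities are even, so there are fewer distinct points than points.

On a path, the $\lambda_j$ and the jump points therefore number at most $1+\sum n_j=n-a_r\le n-2$. The wave $w$ has three values.

On a cycle, the $\lambda_j$ and the jump points number at most $1+n-a_r-b_r$. The wave $w$ is even, so $\mu_c=0$ for odd $c$. Its values are thus generated by its height $m_w$ and the $a_r+b_r/2$ values $g(2c)$ in a period. Since $P_{r-1,2}=\lambda_rb_r/2$ is positive, we have $b_r\ge2$, and the total is at most $n+1$. Finally, $P_{r1}=\sum_c(3g(2c)-m_w)$ is a nonzero linear form in the generators for $w$.
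\end{proof}

\begin{theorem}\label{thm:sum}
Let $x$ be a generic state.
\begin{enumerate}
\item[(a)] On a path with vertices $1,\dots,n$, we have $\bar x_i=\bar x_{n+1-i}$ for every Coxeter element and every $i$.
\item[(b)] On a cycle, if $a$ and $b$ are not both even, then the cyclic word $\bar x$ has odd least period. This applies to $\tau_n\circ\cdots\circ\tau_1$ for every $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Waves have constant sum vectors, so assume that $x$ has a signature. Let $G_1$ be the closed subgroup of $G$ generated by $\omega(t)$. By Corollary~\ref{cor:quasi}, if $\omega(z)\in G_1$, then the column averages are invariant under a shift by $\col(z)$. Put $\pi=\pi(\ba_0)$. The vectors $z_j=\pi(\ba_j)$ and $\kappa_j=(P_{j1},-P_{j2})$ satisfy \eqref{eq:recursion} and \eqref{eq:frequency}, so
\[
\omega(\pi)=\big((n_{j1},-n_{j2})_j,\ \pi(\ba_r)\big)\in E_\Z.
\]

(a) Let $U$ be the space of swap-invariant vectors in $E$ with $a_r\nu_{r-1}=n_{r-1}\zeta$. By Lemmas~\ref{lem:q} and~\ref{lem:generic}, $\omega(t)$ lies in $U$, and $q_0,\dots,q_{r-2}$ are algebraically independent. So no proper rational subspace of $U$ contains $\omega(t)$.

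We claim that $G_1$ contains every $u\in U$ with $\Sigma u\in\Z t$. A character of $E/E_\Z$ that is trivial on $G_1$ comes from a rational linear form $\chi$ with $\chi(\omega(t))=c\in\Z$. On $U$, regard $\Sigma$ as a scalar. Then $\chi-c\Sigma$ vanishes at $\omega(t)$, hence on $U$, and so $\chi(u)\in\Z$. The claim follows by duality.

Now take $z=(n-1)e=\frac{n-1}2t+\frac12\pi$. Adding the vector $((n_j,2n_j)_j,(0,3a_r))\in E_\Z$ to $\omega(z)$ gives
\[
u=\tfrac{n-1}2\,\omega(t)+\tfrac32\big((n_jt)_j,\ a_rt\big)\in U.
\]
Here $\Sigma u\in\Lambda\cap\R t=\Z t$, so $\omega(z)\in G_1$. Columns $i$ and $n-1+i$ of the scroll thus have the same average, and the latter is the mirror image of column $n-1-i$.

(b) Suppose that the least period is even. Then $n$ is even, so $a$ and $b$ are odd. Since $\ba_1\in2\Z^2$, both $n_{01}$ and $n_{02}$ are odd. Moreover, $\omega(z)\in G_1$ forces $\col(z)$ to be even. So $(-1)^{\col(z)}$ defines a character of the finite image of $\omega(\Lambda)$ in $(E/E_\Z)/G_1$. Extending this character gives a linear form $\chi$ on $E$, integral on $E_\Z$, with
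\[
\chi(\omega(z))\equiv\tfrac12\col(z)\pmod1\qquad(z\in\Lambda).
\]
The form $\chi'=\chi-\chi\circ\omega\circ\Sigma$ is then rational, and it vanishes on the image of $\omega$. Let $c_i$ be its value on the lattice vector whose only nonzero coordinate is $\nu_{0i}=n_{0i}$. Since $n_{0i}$ is odd, $c_i\equiv\frac12\pmod 1$. In particular, $c_i\ne0$.

Express $\chi'\circ\omega=0$ in terms of $z_1$, using Lemma~\ref{lem:Z}. The matrix $S_1$ and the terms involving $\nu_1,\dots,\nu_{r-1},\zeta$ have coefficients in the field $\Q(\lambda_2,\dots,\lambda_r,P_{r1})$. Hence the vector
\[
\Big(S_1+\frac\lambda2C^{-1}\Big)\begin{pmatrix}c_1/(P_{11}+\lambda a_1/2)\\ c_2/(P_{12}+\lambda b_1/2)\end{pmatrix}
\]
has entries in this field when $\lambda=\lambda_1$. By Lemma~\ref{lem:generic}, it is constant as a function of $\lambda$. Letting $\lambda\to\infty$ shows that $a_1,b_1\ne0$. The two poles $-2P_{11}/a_1$ and $-2P_{12}/b_1$ are distinct, because only the first involves $P_{r1}$. At each pole, the corresponding column of the symmetric matrix $S_1+\frac\lambda2C^{-1}$ must vanish. So its off-diagonal entry $(S_1)_{12}+\lambda/6$ has two distinct roots, a contradiction.
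\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Joseph's example \cite{Jo} shows that Theorem~\ref{thm:sum}(a) needs an exceptional set. We do not know whether part (b) needs one. It would be interesting to read the sum vector of an arbitrary state directly from its signature and phases.

We have proved nothing at the birational level. The Lax pair of \cite{MX} attaches a spectral curve to birational toggling, and it is natural to ask how the phase groups relate to the tropical Jacobians of these curves. Finally, $C$ is the Cartan matrix of type $A_2$. Removing strips and subtracting a periodic pattern both make sense for convex functions of more variables, so one may ask whether higher Cartan matrices govern piecewise-linear toggling on powers of cycles, or rowmotion on cylindric posets with more than two ranks.

\end{document}
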